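\documentclass[11pt,reqno]{amsart}

\usepackage[letterpaper,hmargin=1.25in,vmargin=1.22in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\dfn}[1]{\textbf{\boldmath{#1}}}

\newtheorem{de}{Definition}[section]
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{thm}[de]{Theorem}
\newtheorem*{introtame}{Theorem \ref{thm:tame}}
\newtheorem*{introanalytic}{Theorem \ref{thm:analytic}}
\newtheorem*{intromain}{Theorem \ref{thm:main}}

\theoremstyle{remark}
\newtheorem{rem}[de]{Remark}
\newtheorem{ex}[de]{Example}

\DeclareMathOperator{\Prin}{Prin}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dist}{dist}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\sfin}{\mathfrak{s}_{\mathrm{fin}}}
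\newcommand{\MA}{\mathrm{MA}_{\aleph_1}}

\title{Classifying diffeological bundles over mapping spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A diffeological principal bundle is only required to be locally trivial along plots, while the smooth classifying space $BG$ classifies the $D$-numerable bundles. We determine whether these two classes agree when $G$ is a Lie group and the base is a loop space, a diffeomorphism group, or any other manifold modelled on $C^\infty(S^1)$. We first prove a criterion for local triviality involving only boundedness of frames along finite-dimensional planes. We deduce that, for closed linear $G$, every bundle whose plots have a Borel parametrization is $D$-numerable. Under the Open Coloring Axiom and Martin's Axiom, we prove that $BG$ classifies all diffeological principal $G$-bundles over these spaces, for every Lie group $G$. Under the Continuum Hypothesis this fails for every such space and every $G$ of positive dimension, so the classification is independent of ZFC. Over Hilbert space it fails outright.
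\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Diffeology makes it possible to do geometry on mapping spaces without using charts. In particular, a principal bundle in the sense of Iglesias-Zemmour~\cite{I} is only asked to be locally trivial after pulling back along each plot, that is, along each smooth finite-dimensional family of points. This condition is easy to check, and it is the one used for bundles in the theory of transgression to loop spaces~\cite{Wa}.

Christensen and Wu~\cite{CW} constructed a diffeological space $BG$ and proved that the set $[B,BG]$ of smooth homotopy classes classifies the $D$-numerable principal $G$-bundles over any diffeological space $B$. These are the bundles that have a trivializing open cover with a subordinate smooth partition of unity. If $B$ is a finite-dimensional manifold, then every bundle is $D$-numerable. If $B$ is a mapping space $C^\infty(M,N)$, then partitions of unity still exist, but no plot covers an open set. So it is not clear that a diffeological bundle has even one local section, and we are left with a basic question: for a Lie group $G$, does $BG$ classify \emph{all} principal $G$-bundles over a mapping space? The case $G=U(1)$ asks whether diffeological circle bundles over a loop space are classified by second integral cohomology.

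We settle this question. For $M$ closed and $M$, $N$ of positive dimension, $C^\infty(M,N)$ is modelled on the space $\s \cong C^\infty(S^1,\R)$ of rapidly decreasing sequences. We work with all separable metrizable manifolds modelled on $\s$, and call them $\s$-manifolds.

Our starting point is a criterion for triviality. A vector bundle over $\s$ has a smooth frame along each finite-dimensional affine plane. We call the bundle \emph{tame} if, for each $k$, such frames can be chosen so as to stay bounded in $C^k$ when the plane moves in a smooth family (Definition~\ref{de:tame}). The frames need not agree where planes meet, and they need not depend continuously, or even measurably, on the plane.

\begin{introtame}
A principal $\GL_r$-bundle over $\s$ is trivial if and only if it is tame.
\end{introtame}

This is the main technical result of the paper. It may be viewed as an analog for bundles of the theorem that smoothness of a function can be tested along curves~\cite[Section~3]{KM}. Its proof builds approximate frames on finer and finer grids in $\s$ and joins them using Newton interpolation in infinitely many variables.

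Tameness is a combinatorial condition, and it turns out to hold for every definable bundle. We call a bundle \emph{analytic} if its total space has a compatible standard Borel structure in which the plots admit a Borel parametrization (Definition~\ref{de:analytic}).

\begin{introanalytic}
Let $G$ be a closed subgroup of $\GL_r$, for example a compact Lie group. Then every analytic principal $G$-bundle over an $\s$-manifold is $D$-numerable.
\end{introanalytic}

Both of these are theorems of ZFC. For arbitrary bundles, the answer is given by our main result:

\begin{intromain}
Let $B$ be a non-empty $\s$-manifold and let $G$ be a Lie group.
\begin{enumerate}
\item Assume $\mathrm{OCA}$ and $\MA$. Then every principal $G$-bundle over $B$ is $D$-numerable, and $\theta:[B,BG] \to \Prin_G(B)$ is a bijection.
\item Assume $\mathrm{CH}$. If $\dim G>0$, then some principal $G$-bundle over $B$ is not locally trivial, and $\theta$ is not surjective.
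\end{enumerate}
\end{intromain}

Here $\Prin_G(B)$ is the set of isomorphism classes of all diffeological principal $G$-bundles, $\theta$ pulls back the universal bundle, and OCA, $\MA$ and CH stand for Todorcevic's Open Coloring Axiom, Martin's Axiom and the Continuum Hypothesis. The hypotheses of (1) and of (2) are each consistent relative to ZFC. Thus even the statement that every diffeological circle bundle over the loop space of $S^2$ is locally trivial is independent of ZFC.

The positive results depend on the model space. We give explicit principal $\R$-bundles over $\ell^2$ and over $\prod_\omega \R$ that are not locally trivial, with no extra axioms. By a theorem of Vogt~\cite{Vo}, the closed subspaces of $\s$ are the nuclear Fr\'echet spaces with the interpolation property (DN). Each of our two examples has one of these properties and lacks the other.

\smallskip

\textbf{Future work}:
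We only treat finite-dimensional structure groups. It would be interesting to extend Theorem~\ref{thm:main} to diffeomorphism groups of closed manifolds, and hence to fiber bundles, and to study the same question for gerbes. We also do not know whether Theorem~\ref{thm:tame} holds for every closed subspace of $\s$.

\smallskip

\textbf{Relationship to other work}:
Smooth classifying spaces were developed in~\cite{CW} and, independently, by Magnot and Watts~\cite{MW}. Kihara~\cite{Ki} proved that the smooth and continuous classifications of bundles agree over a large class of infinite-dimensional manifolds, including mapping spaces. These classification theorems concern bundles that are assumed to be locally trivial. We know of no earlier theorem that deduces local triviality over an infinite-dimensional Fr\'echet manifold from triviality along plots alone, for a group of positive dimension. The counterexamples of~\cite[Section~3]{CW} have an infinite-dimensional or unspecified structure group, or a non-Hausdorff base.

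Our set-theoretic arguments descend from the study of coherent families of functions. Marde\v{s}i\'c and Prasolov~\cite{MP} constructed non-trivial coherent families under CH, and we use their construction for Theorem~\ref{thm:main}(2). Dow, Simon and Vaughan~\cite{DSV} showed that it is consistent that there are none. Todorcevic derived this from OCA~\cite{To1} and proved a ZFC version for analytic families~\cite{To2}. Our Section~\ref{se:tameness} follows his strategy and uses a device of Moore~\cite{Mo}. Related phenomena in condensed mathematics are studied by Bergfalk and Lambie-Hanson~\cite{BL}.

On the analytic side, the gluing of jets is in the spirit of Whitney's extension theorem. The appendix uses the telescoping estimates familiar from Kalton's work on quasi-linear maps~\cite{Ka}; see~\cite{BK} for related questions about polynomial approximation in high dimensions. The example over $\ell^2$ is built from Ribe's space~\cite{Ri}.

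\smallskip

\textbf{Organization}:
Section~\ref{se:background} collects the background. Section~\ref{se:examples} constructs bundles that are not locally trivial. We define tame bundles in Section~\ref{se:frames} and prove in Section~\ref{se:trivial} that they are trivial. Section~\ref{se:tameness} gives sufficient conditions for tameness, and Section~\ref{se:classify} deduces the classification theorems. Appendix~\ref{se:newton} contains the interpolation estimate.

\smallskip

\textbf{Conventions}:
Lie groups are finite-dimensional, and $\GL_r=\GL_r(\R)$. Principal bundles are diffeological principal bundles. Matrices carry the operator norm, $\R^d$ carries the maximum norm, and $I^d=[-1,1]^d$. We work in ZFC unless other axioms are named.

\section{Background on $\s$-manifolds, bundles and set theory}
\label{se:background}

\subsection{$\s$-manifolds}

Let $\s$ be the Fr\'echet space of real sequences $x=(x_i)_{i\geq1}$ for which all of the norms $\|x\|_m=\sup_i i^m|x_i|$, $m\in\N$, are finite. Its bounded subsets are relatively compact. Write $e_i$ for the standard basis vectors, $\s_n$ for the span of $e_1,\ldots,e_n$, $\pi_n:\s\to\s_n$ for the projection, and $\sfin=\bigcup_n\s_n$. A subset of $\sfin$ is called bounded if it is bounded in $\s$.

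\begin{de}
An \dfn{$\s$-manifold} is a separable metrizable smooth manifold modelled on $\s$.
\end{de}

As for any Fr\'echet manifold, its plots are the smooth maps from open subsets of Euclidean spaces, and its $D$-topology is its given topology~\cite[4.11]{KM}. The space $\s$ has smooth bump functions, since its topology is defined by Hilbert seminorms. Every open cover of an $\s$-manifold therefore has a subordinate smooth partition of unity~\cite[16.10]{KM}.

\begin{ex}
Let $M$ and $N$ be manifolds of positive finite dimension, with $M$ closed. Then $C^\infty(M,N)$, with its functional diffeology, is a manifold modelled on spaces of smooth sections of vector bundles over $M$~\cite[Section~42]{KM}. Expansion in the eigensections of a Laplacian identifies each of these spaces with $\s$. So $C^\infty(M,N)$ is an $\s$-manifold. So are its open subsets, such as spaces of embeddings and the diffeomorphism group of $M$.
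\end{ex}

\begin{rem}\label{rem:charts}
Let $b$ be a point of an $\s$-manifold $B$. Cutting off a chart with a bump function gives smooth maps $f:\s\to B$ and $\kappa:B\to\s$ which restrict to inverse diffeomorphisms between neighbourhoods of $0$ and $b$.
\end{rem}

We will often use the following form of the special curve lemma.

\begin{lem}[{\cite[2.8]{KM}}]\label{lem:curve}
If $y_i\to y$ in a Fr\'echet space, then there is a smooth curve $c$ such that $c(0)=y$ and $(c(1/i))_{i\geq1}$ is a subsequence of $(y_i)$.
\end{lem}

\subsection{Principal bundles}

Let $G$ act smoothly on the right of a diffeological space $P$. A smooth invariant map $P\to B$ is a \dfn{principal $G$-bundle} if its pullback along each plot of $B$ is equivariantly locally trivial. We use the following facts from~\cite[Section~2]{CW}. Every plot $\R^n\to B$ lifts smoothly to $P$. Two smooth lifts of the same map differ by a smooth map to $G$. A principal bundle is trivial exactly when it has a smooth section.

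\begin{thm}[{\cite[Theorem~5.10]{CW}}]\label{thm:CW}
For every diffeological space $B$, the map $\theta:[B,BG]\to\Prin_G(B)$ is injective, and its image consists of the $D$-numerable bundles.
\end{thm}

Over an $\s$-manifold, a bundle is $D$-numerable if and only if it is locally trivial. Since $\s$ is smoothly contractible, a locally trivial bundle over $\s$ is trivial.

\subsection{Open graphs}

A graph on a separable metrizable space $Z$ is \dfn{open} if its set of edges is open in $Z\times Z$. It is \dfn{countably chromatic} if $Z$ is a countable union of sets containing no edges. The axiom \dfn{OCA} says that every open graph either is countably chromatic or has an uncountable clique. All that we need from set theory is contained in the next statement.

\begin{thm}\label{thm:sets}\
\begin{enumerate}
\item If $\mathrm{ZFC}$ is consistent, then so are $\mathrm{ZFC}+\mathrm{CH}$ (G\"odel) and $\mathrm{ZFC}+\mathrm{OCA}+\MA$ (\cite[Section~8]{To1}, \cite{Ve}).
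\item An open graph on an analytic subset of $\N^\N$ either is countably chromatic or has a clique that is a Cantor set (\cite{Fe}).
\item Assume $\MA$. Given $\aleph_1$ elements of $\N^\N$, there are sets $\Sigma_j\subseteq\N$ with $|\Sigma_j|\leq2^j$ such that each of the given elements $\zeta$ has $\zeta(j)\in\Sigma_j$ for all but finitely many $j$ (\cite[Section~2.3]{BJ}).
\end{enumerate}
\end{thm}

Call a subset of $\N^\N$ \dfn{narrow} if there is a constant $C$ such that, for each $j$, the $j$th coordinate takes at most $C2^j$ values on it.

\begin{lem}\label{lem:narrow}
Every Cantor set in $\N^\N$ has an uncountable narrow subset. Under $\MA$, so does every uncountable subset of $\N^\N$.
\end{lem}

\begin{proof}
The tree of initial segments of a Cantor set contains a perfect subtree in which each node has at most two successors. For the second claim, apply Theorem~\ref{thm:sets}(3). Uncountably many of the elements lie in $\Sigma_j$ from the same index on and agree below that index.
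\end{proof}

\section{Bundles that are not locally trivial}
\label{se:examples}

The examples in this section show what the positive results must overcome. The first two use the following construction. By a \dfn{patch} in $B$ we mean a pair $(p,V)$ consisting of a plot $p:U\to B$ and a relatively compact open subset $V$ of $U$.

\begin{lem}\label{lem:construct}
Suppose that for each patch in $B$, certain functions $h:B\to G$ are declared to be adapted to it. Assume that any finitely many patches have a common adapted function, and that $(h^{-1}h')\circ p$ is smooth on $V$ whenever $h$ and $h'$ are adapted to $(p,V)$. Call $(p,g):U\to B\times G$ a plot if $p$ is a plot and $(h\circ p)^{-1}g$ is smooth on $V$ whenever $h$ is adapted to $(p,V)$. This is a diffeology, and it makes $B\times G\to B$ a principal $G$-bundle.
\end{lem}

\begin{proof}
For each $V$, the condition can be tested on any one adapted function. The composition and sheaf axioms follow by testing on a function adapted to both of the patches being compared. In the same way, $(u,g)\mapsto(p(u),h(p(u))g)$ trivializes the pullback along $p|_V$.
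\end{proof}

\begin{prop}\label{prop:CH}
Assume $\mathrm{CH}$, and let $G$ be a Lie group of positive dimension. Then there is a principal $G$-bundle over $\s$ that is not trivial over any neighbourhood of $0$.
\end{prop}

\begin{proof}
For $f\in\N^\N$, let $J_f=\{(i,j)\in\N^2\mid j\leq f(i)\}$. Say that two functions almost agree if they differ at finitely many points of their common domain. Following~\cite{MP}, we first find functions $a_f:J_f\to\{0,1\}$ that pairwise almost agree, such that no $a:\N^2\to\{0,1\}$ almost agrees with all of them.

Using CH, list the candidates for $a$ as $a^\alpha$, $\alpha<\omega_1$. Choose $f_\alpha$, $\alpha<\omega_1$, so that each $f_\alpha$ eventually strictly exceeds each earlier one, and each $f$ is eventually below some $f_\alpha$. At stage $\alpha$, list the countably many earlier $a_{f_\beta}$ in a sequence, and at each point of $J_{f_\alpha}$ use the first one that is defined there, or $0$ if there is none. The resulting function almost agrees with all of them. Change it to $1-a^\alpha$ on the graph of $f_\alpha$, which meets each earlier $J_{f_\beta}$ in a finite set. This gives $a_{f_\alpha}$. For any other $f$, restrict a suitable $a_{f_\alpha}$ and fill in the finitely many missing values.

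Now choose distinct integers $n=n(i,j)\geq2$, and a smooth function $\beta$ supported in $[-1/4,1/4]$ with $\beta(0)=1$. Put
\[
 x_{ij}=2^{-i}(e_1+n^{-i}e_n),\qquad
 \beta_{ij}(x)=\beta(2^ix_1-1)\,\beta(2^in^ix_n-1).
\]
Then $\|x_{ij}\|_i=2^{-i}$ and $\beta_{ij}(x_{ij})=1$, while $\beta_{ij}$ vanishes at $0$ and at the other points $x_{i'j'}$. If $\beta_{ij}(x)\neq0$, then $x_1$ determines $i$, and $\|x\|_{i+1}\geq2^{-i-1}n$. So only finitely many $\beta_{ij}$ are nonzero at any point, and on a bounded set all $\beta_{ij}$ with $(i,j)$ outside some $J_f$ vanish.

Fix $\xi$ in the Lie algebra of $G$ with $\exp\xi\neq1$, and set
\[
 h_f(x)=\exp\Big(\sum_{(i,j)\in J_f}a_f(i,j)\,\beta_{ij}(x)\,\xi\Big).
\]
Declare $h_f$ adapted to $(p,V)$ if $\beta_{ij}$ vanishes on $p(V)$ for all $(i,j)\notin J_f$. The sums for two such $f$ differ on $p(V)$ in finitely many terms, so Lemma~\ref{lem:construct} gives a principal bundle.

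Suppose that $x\mapsto(x,\gamma(x))$ is a smooth section near $0$. We may assume that $\gamma(0)=1$. Fix $f$. Along any sequence of distinct elements of $J_f$ we have $x_{ij}\to0$, so a subsequence lies on a smooth curve through $0$. Some $h_{f'}$ with $f'\geq f$ is adapted to this curve near $0$, and $a_{f'}$ almost agrees with $a_f$. It follows that $\exp(-a_f(i,j)\xi)\,\gamma(x_{ij})\to1$ as $(i,j)\to\infty$ in $J_f$. Choose a neighbourhood $U$ of $1$ that is disjoint from $\exp(\xi)U$. Let $a(i,j)$ be $0$ if $\gamma(x_{ij})$ is defined and lies in $U$, and $1$ otherwise. Then $a$ almost agrees with every $a_f$, a contradiction.
\end{proof}

For other model spaces, no set-theoretic hypothesis is needed.

\begin{ex}\label{ex:product}
There is a principal $\R$-bundle over $\prod_\omega\R$ that is not locally trivial. Fix a smooth $\chi:\R\to[0,1]$ that is supported in $[-1,1]$ and equal to $1$ near $0$. For a sequence $\eta$ in $(0,1/2]$, put
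\[
 h_\eta(x)=\sum_{k\geq1}|x_k|^{k+1/2}\chi(x_k/\eta_k).
\]
Declare $h_\eta$ adapted to $(p,V)$ if, for each $k$, the composite of the $k$th term with $p$ has $C^k$ norm at most $2^{-k}$ on $V$. This holds whenever the $\eta_k$ are small enough, since that norm is $O(\eta_k^{1/2})$. Changing $\eta_k$ changes the $k$th term by a smooth function, so Lemma~\ref{lem:construct} applies.

A section near $0$ is a function $\gamma$ that is $C^1$ along plots, with $\gamma(te_k)-|t|^{k+1/2}$ smooth near $t=0$. So $t\mapsto\gamma(te_k)$ has a nonzero derivative $\lambda_k$ at some $t_k$. The pairs $(t_ke_k,ke_k/\lambda_k)$ tend to $0$ in the product topology, so a subsequence lies on a smooth curve $(x(u),v(u))$. Then $\partial_t\gamma(x(u)+tv(u))|_{t=0}$ is continuous near $u=0$ but unbounded as $u\to0$, which is absurd.
\end{ex}

\begin{ex}\label{ex:Hilbert}
There is a principal $\R$-bundle over $\ell^2$ that is not locally trivial. Ribe~\cite{Ri} constructed a quasi-Banach space $Z$ and a bounded linear surjection $Z\to\ell^1$ with kernel $\R$, such that the $e_i$ have a bounded sequence of lifts $z_i$ with $\|(z_1+\cdots+z_n)/n\|\to\infty$. As the kernel is one-dimensional, every bounded sequence of lifts has this property.

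Let the plots of $Z$ be the maps that are locally a smooth map into a Banach space $W$ followed by a bounded linear map $T:W\to Z$. Then $Z$ is a diffeological vector space. Restricting $T$ to the closed subspace $T^{-1}(\R)$ shows that $\R$ inherits its standard diffeology. A plot of $\ell^1$ is locally a Fourier series $\sum_nf_n(u)x_n$, where the $\|x_n\|$ are positive and rapidly decreasing and each derivative of $f_n$ grows polynomially in $n$. Choose lifts $y_n$ of $x_n$ with $\|y_n\|=O(\|x_n\|)$. Since $Z$ is $p$-normable for some $p>0$, the formula $T\lambda=\sum_n\lambda_n\|x_n\|^{-1/2}y_n$ defines a bounded map $\ell^\infty\to Z$. Composing it with $u\mapsto(\|x_n\|^{1/2}f_n(u))_n$ lifts the plot. So $Z\to\ell^1$ is a principal $\R$-bundle, by~\cite[Proposition~2.16]{CW}.

Pull it back along the map $\ell^2\to\ell^1$ sending $x$ to $(x_i^2/2)$. A section near $0$ is a smooth local lift $S$ of this map. Then $b(x,y)=\partial_s\partial_tS(sx+ty)|_{s=t=0}$ is a bilinear lift of $(x_iy_i)$. It is locally bounded along smooth curves, so it is a bounded bilinear map by Lemma~\ref{lem:curve}. For $x\in\{\pm n^{-1/2}\}^n$, the vectors $b(x,x)$ are uniformly bounded and lie in a single fiber of $Z\to\ell^1$. That fiber is a line, so their average $\frac1n\sum_{i\leq n}b(e_i,e_i)$ is bounded independently of $n$. This contradicts the property of $Z$ stated above.
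\end{ex}

\section{Bounded families of frames and tame bundles}
\label{se:frames}

Throughout Sections~\ref{se:frames}--\ref{se:tameness}, $P\to\s$ is a principal $\GL_r$-bundle and $E$ is the associated vector bundle. We regard the points of $P$ over $x$ as frames $\R^r\to E_x$.

A \dfn{$d$-plane} is a point $y=(x,v)=(x,v_1,\ldots,v_d)$ of $\s^{1+d}$. We identify it with the affine map $t\mapsto x+t\cdot v$ from $\R^d$ to $\s$, which need not be injective. A \dfn{frame along $y$} is a smooth lift $F:\R^d\to P$ of this map. A \dfn{smooth family} over a plot $p:\R^n\to\s^{1+d}$ is a smooth lift $(u,t)\mapsto\Phi_u(t)$ of $(u,t)\mapsto p(u)(t)$. There is a smooth family over every such plot.

For a smooth matrix-valued function $g$ on $\R^d$, let $|g|_k=\sum_{|\beta|\leq k}\sup_{I^d}|\partial^\beta g|/\beta!$. This is submultiplicative, so
\[
 \dist_k(F,F')=\log\max\big(|F^{-1}F'|_k,\,|F'^{-1}F|_k\big)
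\]
is a separable pseudometric on the frames along a given plane. The distance between two smooth families over the same plot is a continuous function of $u$.

\begin{de}\label{de:bounded}
A family of frames along $d$-planes is \dfn{$k$-bounded} if every sequence in it has a subsequence $(F_i)$ with the following property. There are a smooth family $\Phi$ over a plot $p:\R^n\to\s^{1+d}$ and a bounded sequence $(u_i)$ in $\R^n$ such that $F_i$ is a frame along $p(u_i)$ and $\sup_i\dist_k(F_i,\Phi_{u_i})<\infty$.
\end{de}

For example, a smooth family is $k$-bounded for all $k$ on each bounded set of parameters. The planes underlying a $k$-bounded family form a bounded set. A family at bounded distance from a $k$-bounded family is $k$-bounded, and so is a finite union of $k$-bounded families.

\begin{lem}\label{lem:bounded}\
\begin{enumerate}
\item If $(F_\iota)$ is $k$-bounded and $\lambda_\iota:\R^{d'}\to\R^d$ are affine maps sending $I^{d'}$ into $I^d$, then $(F_\iota\circ\lambda_\iota)$ is $k$-bounded.
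\item If $(F_\iota)$ and $(F'_\iota)$ are $k$-bounded, and $F_\iota$ and $F'_\iota$ are frames along the same plane for each $\iota$, then $\sup_\iota\dist_k(F_\iota,F'_\iota)<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), use the smooth family $\Phi_u\circ\lambda$, with the affine map $\lambda$ as an additional parameter.

Suppose that (2) fails. Passing to subsequences and taking the product of the two parameter spaces, we get smooth families $\Phi$ and $\Phi'$ over plots $p$ and $p'$ on the same $\R^n$, and points $z_i\to z$ with $p(z_i)=p'(z_i)$ and $\dist_k(\Phi_{z_i},\Phi'_{z_i})\to\infty$. We will join $p$ to $p'$ by a plot which does not separate these common values.

Choose smooth functions $\beta_i:\R\to[0,1]$, compactly supported in $(2^{-i-1},2^{-i})$ and equal to $1$ near a point $\tau_i$. Choose a smooth function $\mu$ whose zeros are exactly $0$ and the $\tau_i$. Since $p(z)=p'(z)$, the curve
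\[
 w_i=(p'-p)\big(z+\beta_i\cdot(z_i-z)\big)
\]
vanishes wherever $\beta_i$ is $0$ or $1$. So it is supported in a compact set that depends only on $\beta_i$ and on which $\mu\neq0$. Keeping the $\beta_i$ fixed and passing to a subsequence of the $z_i$, we can make the series $\gamma=z+\sum_i\beta_i\cdot(z_i-z)$ and $V=\sum_iw_i/\mu$ converge in $C^\infty$. Then $p'\gamma=p\gamma+\mu V$.

Let $\Psi$ be a smooth family over $(\tau,\rho)\mapsto p\gamma(\tau)+\rho V(\tau)$. For $\tau\in[0,1]$, both $\dist_k(\Phi_{\gamma(\tau)},\Psi_{\tau,0})$ and $\dist_k(\Phi'_{\gamma(\tau)},\Psi_{\tau,\mu(\tau)})$ are bounded. Taking $\tau=\tau_i$ gives a contradiction.
\end{proof}

\begin{de}\label{de:tame}
The bundle $P$ is \dfn{tame} if for all $d,k\in\N$ one can choose a frame $L^k_y$ along every $d$-plane $y$, so that $(L^k_y)$ is $k$-bounded on each bounded subset of $\s^{1+d}$.
\end{de}

If $P$ has a smooth section, then composing it with each plane shows that $P$ is tame, by Lemma~\ref{lem:curve}.

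\section{Tame bundles are trivial}
\label{se:trivial}

This section is the core of the paper. We fix a tame bundle $P$ and construct a smooth section of $\Hom(\R^r,E)$ that is invertible at $0$. Until the last step, all points and planes lie in $\sfin$.

Write $L_x$ for the frames given by Definition~\ref{de:tame} when $d=k=0$. By Lemma~\ref{lem:bounded}, we may assume that $L^k_{x,v}(0)=L_x$ for all planes, and that $L^k_{x,0}$ is constant. We give $\Hom(\R^r,E_x)$ the norm $|S|=|L_x^{-1}S|$. If $F$ ranges over a $k$-bounded family and $t\in I^d$, then the norm $|F(t)^{-1}S|$ is uniformly equivalent to this one.

Put $\delta_j=4^{-2^j}$ for $j\in\N$, so that $\delta_{j+1}=\delta_j^2$. Constants in the $O$-notation may depend on integers such as $d$, $k$ and $K$, and on the bounded sets and families under discussion. They never depend on $j$ or on the individual members of those sets and families.

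\subsection{Formal frames}

Choose a section $w$ of $P$ over $\sfin$ that is smooth on each $\s_n$. This can be done inductively: $P$ has a smooth section $w'$ over $\s_{n+1}$, and if $w=w'g$ on $\s_n$, then $w'\cdot(g\circ\pi_n)$ extends $w$. We have no control over $w$ as $n$ grows. Our first task is to correct its Taylor series at each point.

A polynomial of degree at most $k$ on $\sfin$ means a function that is such a polynomial on each $\s_n$. A \dfn{formal frame} at $a\in\sfin$ is an expression
\[
 T=w(a+h)\big(c_0+c_1(h)+c_2(h)+\cdots\big),
\]
where $c_k$ is a matrix-valued homogeneous polynomial of degree $k$ on $\sfin$ and $c_0=w(a)^{-1}L_a$. If $F$ is a frame along $(a,v)$, then $F^{-1}T$ denotes the formal power series in $t$ obtained by multiplying the Taylor series of $F(t)^{-1}w(a+t\cdot v)$ by $\sum_kc_k(t\cdot v)$.

\begin{prop}\label{prop:formal}
There are formal frames $T_a$, $a\in\sfin$, with the following property. If $F$ ranges over a $k$-bounded family of frames along $d$-planes $(a,v)$ in $\sfin$, then the coefficients of degree at most $k$ of $F^{-1}T_a$ are bounded.
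\end{prop}

\begin{proof}
We choose $c_k$ for all $a$ by induction on $k$. The case $k=0$ follows from Lemma~\ref{lem:bounded}. Let $k\geq1$, and let $T'_a$ be given by $c_0,\ldots,c_{k-1}$. It is enough to consider frames $F$ with $F(0)=L_a$. Write $R_F$ for the part of degree $k$ of $F^{-1}T'_a$.

If $F$ and $F'$ range over two such $k$-bounded families along the same planes, then $R_F-R_{F'}$ has bounded coefficients. This is because $F'^{-1}F$ is bounded in $C^k$ and has constant term $1$, and the lower terms of $F^{-1}T'_a$ are bounded by induction. For $v\in\sfin$, let $u_a(v)=R_F(1)$, where $F=L^k_{a,v}$. Restricting a frame $F$ along a $d$-plane $(a,v)$ to the line $\tau\mapsto\tau t$, we get
\begin{equation}\label{eq:quasi}
 u_a(t\cdot v)=R_F(t)+O(1)\qquad(t\in I^d)
\end{equation}
for $F$ in any $k$-bounded family with $F(0)=L_a$. In particular, $u_a(tv)=t^ku_a(v)+O(1)$ for bounded $a,v\in\sfin$ and $|t|\leq1$.

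Take $d=k+1$ and $F=L^k_{a,v}$. Let $m(a)$ be the least $m\geq1$ such that the error in~\eqref{eq:quasi} is at most $m$ whenever all $\|v_i\|_m\leq1/m$. Then $m(a)$ is finite and is bounded on bounded sets. For otherwise we could find a bounded sequence $a_m$ and directions $v^{(m)}\to0$ with error greater than $m$, contradicting~\eqref{eq:quasi}.

Apply Proposition~\ref{prop:newton} to $u_a$ in the coordinates $z_i=m\,i^mv_i$, where $m=m(a)$. This gives a polynomial $H'_a$ of degree at most $k$ such that $|u_a(v)-H'_a(v)|\leq Cm$ whenever $\|v\|_{m+M}\leq1/m$. Let $H_a$ be its part of degree $k$. When $a$ and $v$ range over bounded sets, there is a fixed $\lambda>0$ such that
\[
 H'_a(tv)=u_a(tv)+O(1)=t^ku_a(v)+O(1)\qquad(|t|\leq\lambda).
\]
Comparing the coefficients of $t^k$ gives $H_a(v)=u_a(v)+O(1)$. Now set $c_k=-c_0H_a$. The part of degree $k$ of $F^{-1}T_a$ becomes $R_F(t)-H_a(t\cdot v)$, which is bounded on $I^d$ by~\eqref{eq:quasi}.
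\end{proof}

\subsection{Approximate frames}

Next we sum the formal frames at the scale $\delta_j$. The resulting frames need not be continuous, but they are very close to polynomials.

\begin{lem}\label{lem:approx}
There are frames $\Lambda_{j,a}(x)$ of $E_x$, for $j\in\N$ and $a,x\in\sfin$, with $\Lambda_{j,a}(a)=L_a$ and with the following property. Let $K\geq1$, let $F$ range over a $K$-bounded family of frames along $d$-planes $(x,v)$ in $\sfin$, and suppose that $(x-a)/\delta_j^2$ stays bounded. Then
\[
 F(t)^{-1}\Lambda_{j,a}(x+t\cdot v)=R(t)+O(\delta_j^K)\qquad(|t|\leq\delta_j^2),
\]
where $R$ is a polynomial of degree less than $K$ with bounded coefficients. Moreover, the left side has bounded inverse.
\end{lem}

\begin{proof}
Write $\delta=\delta_j$, and write $[\,\cdot\,]_k$ for the part of a power series of degree less than $k$. Given $a$ and $x$, put $h=(x-a)/\delta^2$. For $k\geq1$, define
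\[
 \Lambda^k=F(\delta^2)\,[F^{-1}T_a]_k(\delta^2)\in\Hom(\R^r,E_x),\qquad\text{where }F=L^k_{a,h}.
\]
Suppose that $a$ and $h$ are bounded. By Proposition~\ref{prop:formal}, Lemma~\ref{lem:bounded} and Taylor's theorem, replacing $F$ by another $k$-bounded family changes $\Lambda^k$ by $O(\delta^{2k})$. Hence $\Lambda^{k+1}-\Lambda^k=O(\delta^{2k})$.

Note that $\Lambda^1=L^1_{a,h}(\delta^2)$ is a frame. Define
\[
 \Lambda_{j,a}(x)=\Lambda^1+\sum_k(\Lambda^{k+1}-\Lambda^k),
\]
where we sum over those $k\geq1$ for which $|(\Lambda^1)^{-1}(\Lambda^{k+1}-\Lambda^k)|\leq\delta^k$. Since $\sum_{k\geq1}\delta^k\leq1/3$, this is a frame uniformly comparable to $\Lambda^1$. It equals $L_a$ if $x=a$. When $a$ and $h$ are bounded and $j$ is large, all terms with $k<K$ are included, so $\Lambda_{j,a}(x)=\Lambda^K+O(\delta^K)$. For the finitely many remaining $j$, this holds because both sides are bounded.

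Now take $F$ and $(x,v)$ as in the statement, and let $F'=L^K_y$ for the $(d+1)$-plane $y=(a,(x-a)/\delta^2,v)$. The line used to define $\Lambda_{j,a}(x+t\cdot v)$ is $\tau\mapsto y(\tau,\tau t/\delta^2)$. Computing $\Lambda^K$ with the restriction of $F'$ to this line gives
\[
 F'(\delta^2,t)^{-1}\Lambda_{j,a}(x+t\cdot v)=[F'^{-1}T_a]_K(\delta^2,t)+O(\delta^K).
\]
By Lemma~\ref{lem:bounded}, $F(t)^{-1}F'(\delta^2,t)$ is bounded in $C^K$. Multiply by it and use Taylor's theorem in $t$.
\end{proof}

\subsection{Gluing}

Let $\Gamma_j$ be the set of points of $\sfin$ with all coordinates in $\delta_j^6\Z$. Fix a smooth $\phi:\R\to[0,1]$ supported in $[-2/3,2/3]$ with $\sum_{n\in\Z}\phi(t-n)=1$. For $a\in\Gamma_j$, put
\[
 \phi_{j,a}(x)=\prod_i\phi\big((x_i-a_i)/\delta_j^6\big).
\]
For each $j$, these functions restrict to a smooth partition of unity on every $\s_n$. For $v_1,\ldots,v_l$ in a bounded subset of $\sfin$, we have
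\begin{equation}\label{eq:partition}
 \sum_{a\in\Gamma_j}|\partial_{v_1}\cdots\partial_{v_l}\phi_{j,a}(x)|=O(\delta_j^{-6l}).
\end{equation}
Indeed, the $v_i$ are bounded in $\ell^1$, so it suffices to consider coordinate directions. Then at most $l$ factors are differentiated, and each of the others sums to $1$.

Say that $a\in\Gamma_j$ is \dfn{near} $x$ if $|x_i-a_i|\leq2\delta_j^6/3$ for all $i$. If it is not, then $\phi_{j,a}$ vanishes on a neighbourhood of $x$. If it is, then $|x_i-a_i|\leq\min(\delta_j^6,2|x_i|)$, as one sees by treating the cases $a_i=0$ and $a_i\neq0$ separately. Taking the geometric mean, we find that
\begin{equation}\label{eq:near}
 \|x-a\|_m\leq\delta_j^3\,(2\|x\|_{2m})^{1/2}.
\end{equation}
So the grid approximates a bounded set at the same rate in every norm. This special feature of $\s$ lets us control all derivatives at once.

We now replace the transition functions between consecutive scales by smooth ones.

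\begin{lem}\label{lem:transition}
For $a\in\Gamma_j$ and $b\in\Gamma_{j+1}$ there are matrix-valued functions $Q_{j,a,b}$ on $\sfin$, smooth on each $\s_n$, with $Q_{j,0,0}(0)=1$ and with the following properties. If $x$ and the $v_i$ range over a bounded subset of $\sfin$, and $a$ and $b$ are near $x$, then:
\begin{enumerate}
\item $\partial_{v_1}\cdots\partial_{v_l}Q_{j,a,b}(x)=O(\delta_j^{-1-5l})$ for each $l\geq0$;
\item $\Lambda_{j+1,b}(x)\,Q_{j,a,b}(x)=\Lambda_{j,a}(x)+O(\delta_j^K)$ for each $K\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\delta=\delta_j$, and for $z\in\sfin$ put
\[
 g(z)=\Lambda_{j+1,b}(b+\delta^5z)^{-1}\Lambda_{j,a}(b+\delta^5z).
\]
In the notation of Appendix~\ref{se:newton}, let $q(z)$ be the sum of the terms $\Delta^\alpha g(0)\binom z\alpha$ over those $\alpha$ for which $|\Delta^\alpha g(0)|\leq\delta^{|\alpha|-1}$. For $\zeta\in\C$ we have $|\binom\zeta l|\leq\binom{|\zeta|+l-1}{l}$, so the binomial series gives
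\begin{equation}\label{eq:binomial}
 \sum_\alpha2^{-|\alpha|}\Big|\binom z\alpha\Big|\leq2^{\sum_i|z_i|}.
\end{equation}
Thus $q$ is entire on each $\C^n$, with $|q(z)|\leq\delta^{-1}2^{\sum_i|z_i|}$. Define $Q_{j,a,b}(x)=q((x-b)/\delta^5)$. If $a=b=0$, then $q(0)=g(0)=1$.

From now on, $z=(x-b)/\delta^5$, with $x$, $a$ and $b$ as in the statement. By~\eqref{eq:near}, both $z/\delta$ and $(b-a)/\delta^3$ are bounded. So (1) follows from the Cauchy estimates. For (2), we may assume that $j$ is large, and we must show that $q(z)=g(z)+O(\delta^K)$.

Suppose that $v\in\sfin^d$ and that $\delta v$ stays bounded. Apply Lemma~\ref{lem:approx} on the plane $(b,\delta v)$ to both $\Lambda_{j+1,b}$ and $\Lambda_{j,a}$, noting that $\delta_{j+1}^2=\delta^4$. Expanding the quotient of the two polynomials, we get
\begin{equation}\label{eq:g}
 g(t\cdot v)=R(\delta^4t)+O(\delta^K)\qquad(t\in I^d),
\end{equation}
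with $R$ of degree less than $K$ and with bounded coefficients.

There are integers $N=N_j\geq1$, depending on the bounded set in which $z$ lies, such that
\[
 N^m\delta\to0\quad\text{and}\quad\|z-\pi_Nz\|_m=O(\delta^l)\qquad\text{for all $m$ and $l$}.
\]
To see this, note that $\|z-\pi_Nz\|_l\leq N^{-p}\|z\|_{l+p}$ for every $p$. So for fixed $l$ and large $j$, the choice $N=\lceil\delta^{-1/l}\rceil$ gives $\|z-\pi_Nz\|_l\leq\delta^l$. Now let $l$ tend to infinity slowly enough with $j$.

The vectors $\delta v$ with $v\in\s_N$ and $\|v\|_0\leq1$ form a bounded set, so~\eqref{eq:g} applies to all tuples of such $v$. Since $\|z\|_M\leq1$ for large $j$, Proposition~\ref{prop:newton}, applied to $g\circ\pi_N$, gives
\[
 g(\pi_Nz)=\sum_{|\alpha|\leq K}\Delta^\alpha g(0)\binom{\pi_Nz}\alpha+O(\delta^K).
\]
Only $\alpha\in\s_N$ contribute to this sum. Taking the $v_i$ in~\eqref{eq:g} to be basis vectors shows that $\Delta^\alpha g(0)=O(\delta^{|\alpha|})$ for these $\alpha$. So for large $j$, all of these terms occur in $q$. By~\eqref{eq:binomial}, the terms of $q(\pi_Nz)$ with $|\alpha|>K$ add up to $O(\delta^{-1}(2\delta)^{K+1})$. Hence $q(\pi_Nz)=g(\pi_Nz)+O(\delta^K)$.

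It remains to remove $\pi_N$. The Cauchy estimates give $q(z)-q(\pi_Nz)=O(\delta^{-1}\|z-\pi_Nz\|_2)$, which is $O(\delta^K)$. And~\eqref{eq:g}, with $v=(\pi_Nz,(z-\pi_Nz)/\delta^K)$, evaluated at $t=(1,\delta^K)$ and $t=(1,0)$, gives $g(z)-g(\pi_Nz)=O(\delta^K)$.
\end{proof}

\begin{prop}\label{prop:section}
There is a section $\sigma$ of $\Hom(\R^r,E)$ over $\sfin$, smooth on each $\s_n$, with $\sigma(0)=L_0$ and with the following property. If $F$ ranges over a family of frames along $d$-planes $(x,v)$ in $\sfin$ that is $K$-bounded for every $K$, then each derivative of $F(t)^{-1}\sigma(x+t\cdot v)$ at $t=0$ is bounded.
\end{prop}

\begin{proof}
Define matrix-valued functions $\psi_{j,a}$, $a\in\Gamma_j$, and sections $\sigma_j$ by
\[
 \psi_{0,a}=\phi_{0,a}\cdot1,\qquad
 \psi_{j+1,b}=\phi_{j+1,b}\sum_{a\in\Gamma_j}Q_{j,a,b}\,\psi_{j,a},\qquad
 \sigma_j=\sum_{a\in\Gamma_j}\Lambda_{j,a}\,\psi_{j,a}.
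\]
The sums are locally finite on each $\s_n$, and $\psi_{j,a}$ vanishes around $x$ unless $a$ is near $x$.

Fix $k\geq1$. For a plane $(x,v)$ in a bounded set, write $\langle f\rangle=\sum_{|\beta|\leq k}|\partial_v^\beta f(x)|/\beta!$, which is submultiplicative. By~\eqref{eq:partition} and Lemma~\ref{lem:transition}(1),
\[
 \sum_b\langle\psi_{j+1,b}\rangle\leq C\,\delta_j^{-12k}\,\delta_j^{-1-5k}\sum_a\langle\psi_{j,a}\rangle.
\]
Since $\delta_0\cdots\delta_{j-1}\geq\delta_j$ and $C^j=O(\delta_j^{-1})$, it follows that
\begin{equation}\label{eq:moderate}
 \sum_a\langle\psi_{j,a}\rangle=O(\delta_j^{-c}),\qquad\text{where }c=17k+2.
\end{equation}
We also have
\[
 \sigma_{j+1}-\sigma_j=\sum_{a,b}\phi_{j+1,b}\,\big(\Lambda_{j+1,b}Q_{j,a,b}-\Lambda_{j,a}\big)\,\psi_{j,a}.
\]
By Lemma~\ref{lem:transition}(2) and~\eqref{eq:moderate}, this is $O(\delta_j^K)$ on bounded sets, for every $K$. So the $\sigma_j$ converge to a section $\sigma$, which is bounded on bounded sets and satisfies $\sigma-\sigma_j=O(\delta_j^K)$ there. The only grid point near $0$ is $0$, so $\sigma_j(0)=L_0$ for all $j$.

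Now take $K=c(4k+1)$ and $F$ as in the statement, and let $f(t)=F(t)^{-1}\sigma(x+t\cdot v)$. Given $0<\eta\leq\delta_0^{2c}$, choose $j$ with $\delta_j^{4c}<\eta\leq\delta_j^{2c}$. If $a\in\Gamma_j$ is near $x+t\cdot v$ for some $|t|\leq\eta$, then $(x-a)/\delta_j^2$ is bounded, by~\eqref{eq:near}. So Lemma~\ref{lem:approx} supplies a polynomial $R_a$ for each such $a$, and
\[
 f(t)=\sum_aR_a(t)\,\psi_{j,a}(x+t\cdot v)+O(\delta_j^{K-c})\qquad(|t|\leq\eta).
\]
By~\eqref{eq:moderate}, the derivatives of order $k$ of the sum are $O(\delta_j^{-c})$. So on $|t|\leq\eta$, the function $f$ differs from a polynomial of degree less than $k$ by
\[
 O(\eta^k\delta_j^{-c}+\delta_j^{4kc})=O(\eta^{k-1/2}).
\]
Applying this to the frames $t\mapsto F(t_0+t/2)$ gives the same estimate around every $t_0$ with $|t_0|\leq1/2$.

A bounded function that is within $O(\eta^{k-1/2})$ of a polynomial of degree less than $k$, around every point and at every small scale $\eta$, is of H\"older class $C^{k-1,1/2}$, with norm controlled by the constants involved~\cite{Ca}. Therefore $f$ is $C^{k-1}$ near $0$, and its derivatives at $0$ of order less than $k$ are bounded. As $k$ was arbitrary, this proves the estimate. Taking $v=(e_1,\ldots,e_n)$ shows that $\sigma$ is smooth on $\s_n$.
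\end{proof}

\subsection{Passing to the completion}

\begin{prop}\label{prop:extend}
The section $\sigma$ extends to a smooth section of $\Hom(\R^r,E)$ over $\s$.
\end{prop}

\begin{proof}
Fix a smooth compactly supported function $\chi$ on $\R$ that equals $1$ near $0$, and put $\Pi_\tau x=(\chi(i\tau)x_i)_i$. The map $(\tau,x)\mapsto\Pi_\tau x$ from $\R\times\s$ to $\s$ is smooth, and $\Pi_0$ is the identity. Locally in $\tau>0$, it takes values in some $\s_n$.

Let $p:\R^n\to\s$ be a plot. Put $q(\zeta)=\Pi_\tau p(u)$ for $\zeta=(u,\tau)$, and let $\Phi$ be a smooth lift of $q$ to $P$. The function $g=\Phi^{-1}(\sigma\circ q)$ is defined and smooth for $\tau>0$. We claim that each of its derivatives is bounded when $u$ is bounded and $0<\tau\leq1$.

Fix $k$. Taylor's formula with integral remainder gives
\[
 q(\zeta+h)=q(\zeta)+\sum_{1\leq|\beta|\leq k}h^\beta v_\beta(\zeta)+\sum_{|\beta|=k+1}h^\beta r_\beta(\zeta,h),
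\]
with $v_\beta$ and $r_\beta$ smooth. Let $\Psi$ be a smooth family over the planes $(q(\zeta),v(\zeta),r(\zeta,h))$, and write $(t,t')$ for the coordinates belonging to $v$ and $r$. For $\tau>0$ and $h$ small, these planes lie in a fixed finite-dimensional subspace of $\sfin$. So $\sigma$ is represented in the frame $\Psi$ by a smooth matrix function $S(\zeta,h,t,t')$. Comparing lifts of the same plot, we find matrix functions $A_1$ and $A_2$, smooth for all values of their arguments, such that
\begin{align*}
 g(\zeta+h)&=A_1(\zeta,h)\,S\big(\zeta,h,(h^\beta)_{1\leq|\beta|\leq k},(h^\beta)_{|\beta|=k+1}\big),\\
 S(\zeta,h,t,0)&=A_2(\zeta,h,t)\,S(\zeta,0,t,0).
\end{align*}
So up to order $k$ in $h$, $g(\zeta+h)$ agrees with $A_1(\zeta,h)A_2(\zeta,h,t)S(\zeta,0,t,0)$, evaluated at $t=(h^\beta)$. The $t$-derivatives of $S(\zeta,0,t,0)$ at $t=0$ are bounded by Proposition~\ref{prop:section}. This proves the claim.

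It follows that $g(\cdot,\tau)$ converges in $C^\infty$ as $\tau\to0^+$. Taking $p$ to be constant at $x$, we define $\sigma(x)=\Phi(0)\lim_{\tau\to0^+}g(\tau)$. This does not depend on the lift $\Phi$ of $\tau\mapsto\Pi_\tau x$. It agrees with the old value if $x\in\sfin$, since then $\Pi_\tau x=x$ for small $\tau$. For a general plot, $\Phi(u,0)^{-1}\sigma(p(u))$ is the limit of $g(u,\tau)$, so it is smooth in $u$.
\end{proof}

Putting these results together, we obtain:

\begin{thm}\label{thm:tame}
A principal $\GL_r$-bundle over $\s$ is trivial if and only if it is tame.
\end{thm}

\begin{proof}
We saw that trivial bundles are tame. If $P$ is tame, then the set on which the section of Proposition~\ref{prop:extend} is invertible is $D$-open and contains $0$. Over this set, $\sigma$ is a smooth section of $P$. Translates of $P$ are also tame, so $P$ is locally trivial. By Theorem~\ref{thm:CW}, it is trivial.
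\end{proof}

\section{Thin sets and conditions for tameness}
\label{se:tameness}

In this section, we show that the frames required by Definition~\ref{de:tame} exist under mild hypotheses. They exist for free on any set of planes that lies on one smooth curve, and the problem is to combine these partial choices.

\subsection{Thin sets}

Fix $d$, and let $Y=\s^{1+d}$ with the metric
\[
 \rho(y,y')=\sup_m2^{-m}\min(1,\|y-y'\|_m).
\]
Fix a countable dense subset $Y_0=\{q_0,q_1,\ldots\}$, and let $\delta_j=4^{-2^j}$ as before.

\begin{de}
A set $A\subseteq Y$ is \dfn{thin} if there are non-empty finite sets $S_j\subseteq Y$ with $\log|S_j|=o(2^j)$, such that each point of $A$ is within distance $\delta_j$ of $S_j$ for every $j$.
\end{de}

We can always arrange that $S_j\subseteq Y_0$, by replacing $S_j$ with a small perturbation of $S_{j+1}$.

\begin{lem}\label{lem:thin}
Every thin set is contained in $c([0,1])$ for some smooth curve $c:\R\to Y$.
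\end{lem}

\begin{proof}
We may assume that the set $A$ is non-empty. Let $V_0=S_0$. For $j\geq1$, let $V_j$ consist of the differences $q-q'$ with $q\in S_j$, $q'\in S_{j-1}$ and $\rho(q,q')\leq2\delta_{j-1}$. Each point of $A$ is a sum $\sum_jv_j$ with $v_j\in V_j$. For fixed $m$, we have $\max_{v\in V_j}\|v\|_m=O(2^{-2^j})$.

Put $n_j=|V_j|$ and $M_j=\prod_{i<j}4n_i$, so that $\log(n_jM_j)=o(2^j)$. Using translates of one rescaled bump function, choose a smooth curve $c_j$ of period $1$ that takes each value in $V_j$ on a closed interval of length $1/(2n_j)$, and satisfies $\|c_j^{(k)}\|_m\leq C_kn_j^k\max_{v\in V_j}\|v\|_m$. Then $c(u)=\sum_jc_j(M_ju)$ converges in $C^\infty$ and has period $1$. An interval of length $1/(2n_jM_j)$ contains two periods of $c_{j+1}(M_{j+1}u)$. So for any choice of $v_j\in V_j$, there are nested closed intervals on the $j$th of which $c_j(M_ju)=v_j$. At a common point of these, $c(u)=\sum_jv_j$.
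\end{proof}

\subsection{Combining bounded families}

\begin{de}\label{de:analytic}
Let $G$ be a Lie group. A principal $G$-bundle $P'$ over an $\s$-manifold is \dfn{analytic} if $P'$ has a standard Borel structure such that:
\begin{enumerate}
\item the projection and the action are Borel maps;
\item for each $n$, there are a standard Borel space $W_n$ and a Borel map $W_n\times\R^n\to P'$ whose restrictions to the sets $\{w\}\times\R^n$ are exactly the plots $\R^n\to P'$.
\end{enumerate}
\end{de}

For the rest of this section, we assume that one of the following holds:
\begin{enumerate}
\item[(a)] OCA and $\MA$;
\item[(b)] $P=f^*(P')\times_G\GL_r$, where $G$ is a closed subgroup of $\GL_r$, $P'$ is an analytic principal $G$-bundle over an $\s$-manifold $B$, and $f:\s\to B$ is smooth.
\end{enumerate}

\begin{prop}\label{prop:countable}
For each $k$, there are countably many families $(F^l_q)_{q\in Y_0}$, $l\in\N$, with $F^l_q$ a frame along $q$, such that on each thin subset of $Y_0$ at least one of them is $k$-bounded.
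\end{prop}

\begin{proof}
In case (b), all frames and smooth families in this proof are chosen with values in $f^*(P')\subseteq P$. For each $q\in Y_0$, fix a countable set $\mathcal F_q$ of frames along $q$ that is dense for $\dist_k$. Let $Z$ be the set of triples $\zeta=(S,\nu,F)$ of the following kind:
\begin{enumerate}
\item $S=(S_j)$ is a sequence of non-empty finite subsets of $Y_0$, and $\nu\in\N^\N$ is such that $\log|S_j|\leq2^j/(n+1)$ whenever $j\geq\nu(n)$;
\item $F=(F_q)_{q\in A}$, where $F_q\in\mathcal F_q$, and $A\subseteq Y_0$ is within $\delta_j$ of $S_j$ for every $j$;
\item there are a smooth curve $c$ in $Y$, a smooth family $\Phi$ over $c$, and numbers $u_q\in[0,1]$, such that $c(u_q)=q$ and $\dist_k(F_q,\Phi_{u_q})\leq1$ for all $q\in A$.
\end{enumerate}
We write $A^\zeta$ and $F^\zeta$ for these data. Each $F^\zeta$ is $k$-bounded, and by Lemma~\ref{lem:thin} each thin subset of $Y_0$ is some $A^\zeta$.

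Regard $Z$ as a subset of $\N^\N$, by letting the $j$th coordinate encode $S_j$, $\nu(j)$ and $F_{q_j}$, with a dummy symbol if $q_j\notin A$. If $\zeta$ ranges over a narrow subset of $Z$, then the union of the $A^\zeta$ is thin. For there are only $O(2^j)$ possibilities for $S_j$, and each $\nu(n)$ is bounded.

In case (b), $Z$ is analytic. To see this, note that (1) and (2) are Borel conditions, and that (3) asserts the existence of $c\in C^\infty(\R,Y)$, $w\in W_{1+d}$ and $(u_q)\in[0,1]^{Y_0}$ with certain properties. These properties are Borel. The condition that the plot coded by $w$ lifts $(u,t)\mapsto f(c(u)(t))$ can be tested at rational points. For fixed $F_q$ and $t$, the matrix $F_q(t)^{-1}\Phi_u(t)$ is a Borel function of $(w,u)$ where it is defined, because an orbit map $G\to P'$ is a Borel injection and so has a Borel inverse. Finally, $\dist_k$ is obtained from the values at rational $t$ by countable limits and suprema.

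Following the idea of~\cite{Mo}, we define a graph on $2^\N\times Z$. Join $(\xi,\zeta)$ to $(\xi',\zeta')$ if $\xi\neq\xi'$ and
\[
 \dist_k(F^\zeta_q,F^{\zeta'}_q)>|\xi\wedge\xi'|\qquad\text{for some }q\in A^\zeta\cap A^{\zeta'},
\]
where $|\xi\wedge\xi'|$ is the length of the longest common initial segment. This graph is open.

Suppose that it is not countably chromatic. Then it has an uncountable clique, by OCA in case (a), and a clique that is a Cantor set, by Theorem~\ref{thm:sets}(2), in case (b). Both projections are injective on a clique. So in either case, Lemma~\ref{lem:narrow} gives an uncountable clique whose projection to $Z$ is narrow. The union of the corresponding sets $A^\zeta$ is thin, so by Lemma~\ref{lem:thin} it carries a $k$-bounded family $F^*$. By Lemma~\ref{lem:bounded}(2), each of these $F^\zeta$ is at bounded distance from $F^*$. Uncountably many share the same integer bound $m$, and two of the corresponding $\xi$ satisfy $|\xi\wedge\xi'|\geq2m$. These two points are not joined, a contradiction.

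So $2^\N\times Z$ is a union of sets $C_n$, $n\in\N$, containing no edges. By the Baire category theorem, for each $\zeta$ there are an $n$ and a finite binary string $\omega$ such that $\{\xi\mid(\xi,\zeta)\in C_n\}$ is dense among the extensions of $\omega$. Suppose that $\zeta$ and $\zeta'$ have the same pair $(n,\omega)$. Choosing $\xi$ to extend $\omega0$ and $\xi'$ to extend $\omega1$, we see that $F^\zeta$ and $F^{\zeta'}$ are within distance $|\omega|$ on $A^\zeta\cap A^{\zeta'}$.

For each pair $(n,\omega)$ and each $q\in Y_0$, choose a $\zeta$ with this pair such that $q\in A^\zeta$, and take the frame $F^\zeta_q$. If there is no such $\zeta$, take any frame along $q$. The resulting family is within $|\omega|$ of every $F^\zeta$ with the pair $(n,\omega)$, so it is $k$-bounded on each of those $A^\zeta$.
\end{proof}

\begin{thm}\label{thm:tameness}
Under either hypothesis \textup{(a)} or \textup{(b)}, the bundle $P$ is tame.
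\end{thm}

\begin{proof}
Fix $k$, and apply Proposition~\ref{prop:countable} with $k+1$ in place of $k$. We first produce a family on $Y_0$, and then extend it to $Y$.

We claim that for each $y\in Y$ there are a neighbourhood $U$ and an $l$ such that $F^l$ is $(k+1)$-bounded on the bounded subsets of $U\cap Y_0$. If not, then for each $l$ there is a bounded sequence in $Y_0$, within $\delta_l$ of $y$, along which $F^l$ has no subsequence of the kind required by Definition~\ref{de:bounded}. We may assume that this sequence converges, with its $i$th term within $\delta_i$ of the limit. Let $A$ be the set of all terms of all these sequences. It is within $\delta_j$ of a set with at most $j(j+1)+1$ points, so it is thin. No $F^l$ is $(k+1)$-bounded on $A$, a contradiction.

Choose a locally finite open refinement of the resulting cover of $Y$, and a suitable $l$ for each of its members. For each $q\in Y_0$, pick a member containing $q$ and let $F_q$ be the corresponding $F^l_q$. A bounded set is relatively compact, so it meets only finitely many members. Hence $(F_q)$ is $(k+1)$-bounded on bounded subsets of $Y_0$.

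For each $y\in Y$, choose a smooth curve $\gamma_y$ with $\gamma_y(0)=y$ and $\gamma_y(1/l)\in Y_0$ for all $l\geq1$, and a smooth family $\Phi^y$ over it. By Lemma~\ref{lem:bounded}(2), the matrix functions $g_l=(\Phi^y_{1/l})^{-1}F_{\gamma_y(1/l)}$ and their inverses are bounded in $C^{k+1}(I^d)$. By the Arzel\`a--Ascoli theorem, a subsequence converges in $C^k(I^d)$ to an invertible limit. So after multiplying $\Phi^y$ on the right by one suitable $g_l$, we may assume that
\[
 \dist_k(\Phi^y_{1/l},F_{\gamma_y(1/l)})\leq1\qquad\text{for infinitely many }l.
\]
Define $L^k_y=\Phi^y_0$.

Any bounded sequence in $Y$ has a subsequence of the form $y_i=c(1/i)$, with $c$ smooth. Choose smooth compactly supported functions $\beta_i$ with $\beta_i(1/i)=1$ and $\beta_i(1/i')=0$ for $i'\neq i$. If the numbers $\eta_i>0$ are small enough, then
\[
 p(u,\tau)=c(u)+\sum_i\beta_i(u)\big(\gamma_{y_i}(\eta_i\tau)-y_i\big)
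\]
converges in $C^\infty$. Let $\Psi$ be a smooth family over $p$. For fixed $i$, the families $\Psi_{1/i,\tau}$ and $\Phi^{y_i}_{\eta_i\tau}$ lie over the same curve, so their distance is continuous in $\tau$. We can therefore find $\tau_i\in[0,1]$, of the form $1/(l\eta_i)$, such that
\[
 \dist_k(L^k_{y_i},\Psi_{1/i,0})\leq\dist_k(F_{p(1/i,\tau_i)},\Psi_{1/i,\tau_i})+2.
\]
The right side is bounded by Lemma~\ref{lem:bounded}(2). So $(L^k_y)$ is $k$-bounded on bounded sets.
\end{proof}

\section{Classifying principal bundles over $\s$-manifolds}
\label{se:classify}

It remains to pass from $\GL_r$ to other groups, and from $\s$ to manifolds.

\begin{lem}\label{lem:groups}\
\begin{enumerate}
\item Let $G$ be a closed subgroup of $\GL_r$, and let $P$ be a principal $G$-bundle over $\s$. If $P\times_G\GL_r$ is trivial, then so is $P$.
\item If all principal $\GL_r$-bundles over $\s$ are trivial, for every $r$, then so are all principal $G$-bundles over $\s$, for every Lie group $G$.
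\end{enumerate}
\end{lem}

\begin{proof}
(1) A trivialization gives a smooth equivariant map $P\to\GL_r$. By~\cite[Proposition~2.19]{CW}, $P$ is then a pullback of the locally trivial bundle $\GL_r\to\GL_r/G$. So it is locally trivial, and hence trivial.

(2) Call a Lie group good if all of its principal bundles over $\s$ are trivial. Closed linear groups are good by (1).

Discrete groups are good as well. Fix a point over $0$, lift each ray $t\mapsto tx$ starting at this point, and take the value at $t=1$. For a plot $p:\R^n\to\s$, these lifts fit together into a smooth lift of $(u,t)\mapsto tp(u)$. So the resulting section is smooth.

If $H$ is a closed normal subgroup of $G$, and $H$ and $G/H$ are good, then $G$ is good. Indeed, the associated $G/H$-bundle has a section. Its preimage in $P$ is a principal $H$-bundle, because $G\to G/H$ is locally trivial. A section of this $H$-bundle is a section of $P$.

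Now let $G_0$ be the identity component of $G$, let $C$ be the center of $G_0$, and let $C_0$ be the identity component of $C$. The groups $G/G_0$ and $C/C_0$ are discrete. The group $C_0$ is a product of lines and circles, so it is closed linear. The group $G_0/C$ is connected and acts faithfully on the Lie algebra of $G$. By a theorem of Goto~\cite{Go}, a connected Lie group with a faithful finite-dimensional representation has one with closed image. So all four groups are good, and hence so is $G$.
\end{proof}

\begin{thm}\label{thm:analytic}
Let $G$ be a closed subgroup of $\GL_r$, for example a compact Lie group. Then every analytic principal $G$-bundle over an $\s$-manifold is $D$-numerable.
\end{thm}

\begin{proof}
Let $P'\to B$ be the bundle, let $b\in B$, and let $f:\s\to B$ be as in Remark~\ref{rem:charts}. By Theorems~\ref{thm:tameness} and~\ref{thm:tame}, $f^*(P')\times_G\GL_r$ is trivial. By Lemma~\ref{lem:groups}(1), so is $f^*(P')$. Thus $P'$ is trivial near $b$. Since $B$ has smooth partitions of unity, $P'$ is $D$-numerable.
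\end{proof}

\begin{thm}\label{thm:main}
Let $B$ be a non-empty $\s$-manifold and let $G$ be a Lie group.
\begin{enumerate}
\item Assume $\mathrm{OCA}$ and $\MA$. Then every principal $G$-bundle over $B$ is $D$-numerable, and $\theta:[B,BG] \to \Prin_G(B)$ is a bijection.
\item Assume $\mathrm{CH}$. If $\dim G>0$, then some principal $G$-bundle over $B$ is not locally trivial, and $\theta$ is not surjective.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorems~\ref{thm:tameness} and~\ref{thm:tame} and Lemma~\ref{lem:groups}(2), every principal $G$-bundle over $\s$ is trivial. As in the previous proof, every principal $G$-bundle over $B$ is then $D$-numerable. Now apply Theorem~\ref{thm:CW}.

(2) Pull back the bundle of Proposition~\ref{prop:CH} along the map $\kappa:B\to\s$ of Remark~\ref{rem:charts}. The result is not trivial near $b$, so it is not in the image of $\theta$.
\end{proof}

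\begin{cor}
Assume $\mathrm{OCA}$ and $\MA$, and let $B$ be an $\s$-manifold.
\begin{enumerate}
\item The set $[B,B\GL_r]$ classifies all diffeological vector bundles over $B$ with fiber $\R^r$.
\item For each Lie group $G$, the set $\Prin_G(B)$ is in bijection with the set of isomorphism classes of topological principal $G$-bundles over $B$. In particular, $\Prin_{U(1)}(B)\cong H^2(B;\Z)$.
\end{enumerate}
\end{cor}

\begin{proof}
Vector bundles with fiber $\R^r$ correspond to principal $\GL_r$-bundles by~\cite[Theorem~7.7]{CW}, which gives (1). For (2), we use~\cite[Theorem~1.3]{Ki}. It implies that locally trivial smooth bundles and topological bundles have the same classification over a Fr\'echet manifold all of whose open subsets are smoothly paracompact. This applies to $B$, since its open subsets are $\s$-manifolds.
\end{proof}

Combining Theorem~\ref{thm:main} with Theorem~\ref{thm:sets}(1), we obtain:

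\begin{cor}
If $\mathrm{ZFC}$ is consistent, then it neither proves nor refutes that $BU(1)$ classifies all diffeological circle bundles over $C^\infty(S^1,S^2)$. The same holds for any other non-empty $\s$-manifold and any other Lie group of positive dimension.
\end{cor}

\appendix
\section{Newton interpolation in infinitely many variables}
\label{se:newton}

In Section~\ref{se:trivial}, we twice needed to know that a function which is nearly polynomial on every small-dimensional plane is close to a single polynomial. Here we prove this with a constant that is independent of the number of variables, at the cost of passing to a stronger norm.

Write $\Delta_vu(x)=u(x+v)-u(x)$. A multi-index $\alpha$ is an element of $\sfin$ with coordinates in $\N$. We put $|\alpha|=\sum_i\alpha_i$, $\Delta^\alpha=\prod_i\Delta_{e_i}^{\alpha_i}$ and $\binom z\alpha=\prod_i\binom{z_i}{\alpha_i}$.

\begin{prop}\label{prop:newton}
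For each $k\in\N$ there are constants $C$ and $M\in\N$ with the following property. Let $u$ be a matrix-valued function on $\sfin$, and let $\epsilon\geq0$. Suppose that for all $v_0,\ldots,v_k\in\sfin$ with $\|v_i\|_0\leq1$, the function $t\mapsto u(t\cdot v)$ is within $\epsilon$ of a polynomial of degree at most $k$ on $I^{k+1}$. Then
\[
 \Big|u(z)-\sum_{|\alpha|\leq k}\Delta^\alpha u(0)\binom z\alpha\Big|\leq C\epsilon
 \qquad\text{for all $z\in\sfin$ with $\|z\|_M\leq1$}.
\]
\end{prop}

\begin{proof}
In this proof, implied constants depend only on $k$. The sum is a polynomial of degree at most $k$ that agrees with $u$ at the multi-indices with $|\alpha|\leq k$. Subtracting it, we may assume that $u$ vanishes at these points.

For $n\geq1$, let
\[
 W(n,M)=\{v\in\sfin\mid|v_i|\leq\min(1,(n/i)^M)\text{ for all }i\}.
\]
These sets grow with $n$ and shrink with $M$. We prove the following statement by downward induction on $l$, from $k$ to $0$:
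\begin{quote}
There is an $M$ such that, for all $n$ and all $v_0,\ldots,v_k\in W(n,M)$, the function $u(t\cdot v)$ is within $O(\epsilon n^M)$ of a polynomial of degree at most $l$ on $I^{k+1}$.
\end{quote}
For $l=k$ this is the hypothesis, with $M=0$. For $l=0$ and $n=1$ it gives the proposition, since $u(0)=0$.

Assume the statement for some $l\geq1$, and put $M'=M+l+1$. Consider the symmetric function $A(v_1,\ldots,v_l)=\Delta_{v_1}\cdots\Delta_{v_l}u(0)$. For a polynomial of degree at most $l$, this expression would be multilinear. So if $|\lambda|,|\mu|\leq1$, and $v$, $v'$ and the remaining $l-1$ arguments lie in $W(n,M')$, then
\begin{equation}\label{eq:additive}
 A(\lambda v+\mu v',\ldots)=\lambda A(v,\ldots)+\mu A(v',\ldots)+O(\epsilon n^M).
\end{equation}

Let $x\in W(n,M')$. Put $\rho_i=\min(1,(n/i)^{M'})$, $n_i=\max(n,i+1)$ and $w_i=(x-\pi_{i-1}x)/\rho_i$. Then $w_1=x$, and $w_i=0$ for large $i$. The vectors $e_i$ and $w_{i+1}$ lie in $W(n_i,M')$, and
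\[
 w_i=\frac{x_i}{\rho_i}\,e_i+\frac{\rho_{i+1}}{\rho_i}\,w_{i+1}.
\]
Apply~\eqref{eq:additive} to this identity with $n_i$ in place of $n$, multiply by $\rho_i$, and sum over $i$. The sum telescopes, and we obtain
\begin{equation}\label{eq:telescope}
 |A(x,\ldots)|\leq\sum_i\rho_i\big(|A(e_i,\ldots)|+O(\epsilon n_i^M)\big).
\end{equation}

We claim that $A=O(\epsilon n^{M+h})$ when all arguments lie in $W(n,M')$ and at most $h\leq l$ of them fail to be basis vectors. For $h=0$ we have $A=0$, by our normalization of $u$. The inductive step follows from~\eqref{eq:telescope}, because $\sum_i\rho_in_i^p=O(n^{p+1})$ for $0\leq p\leq M'-2=M+l-1$.

Finally, let $v_0,\ldots,v_k\in W(n,M')$, and let $R$ be the polynomial of degree at most $l$ that approximates $u(t\cdot v)$. Its derivatives of order $l$ are constants, which can be computed by differences with step $1/l$. Thus
\[
 \partial_{i_1}\cdots\partial_{i_l}R=l^l\,A(v_{i_1}/l,\ldots,v_{i_l}/l)+O(\epsilon n^M)=O(\epsilon n^{M'}).
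\]
Discarding the terms of degree $l$ from $R$ proves the statement for $l-1$, with exponent $M'$.
\end{proof}

\end{document}
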